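\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Nem}[3]{N^{1,#1}(#2;#3)}
\newcommand{\diaco}[1]{\widehat{#1}_{\operatorname{diag}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\ud}{\,\mathrm{d}}

\title[Energy minimizers and centralizers]{A characterization of the targets with $p$-energy minimizers in all quasihomotopy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

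\begin{document}
\begin{abstract}
Let $1<p<\infty$ and let $K$ be a finite connected complex. Consider Newtonian maps from compact doubling $p$-Poincar\'e spaces to compact geodesic spaces homotopy equivalent to $K$. We prove that all their $p$-quasihomotopy classes contain minimizers of the $p$-energy if and only if $\pi_1(K)$ satisfies the minimal condition on centralizers and $\pi_k(K)=0$ for $2\le k<p$. For classes of continuous maps the condition on $\pi_1$ is not needed. In general, existence fails even for a compact target of nonpositive curvature.
\end{abstract}
\maketitle

\section{Introduction}

\subsubsection*{Background and setting}
By the theorem of Eells and Sampson \cite{ES}, a map from a closed manifold to a closed manifold of nonpositive curvature can be deformed to one of least energy. Korevaar and Schoen \cite{KS} extended this to singular targets, and Jost \cite{Jost} treated equivariant maps on singular domains. For manifold targets without curvature restrictions, White \cite{Whi} showed that one can minimize after prescribing the homotopy class on a skeleton of dimension less than $p$.

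A metric measure space has no skeleta, and Sobolev maps on it need not induce homomorphisms of fundamental groups. For this setting Soultanis \cite{S1} introduced the following notion. Maps $u,v\colon X\to Y$ are \emph{$p$-quasihomotopic} if there is a map $X\times[0,1]\to Y$ whose restriction to $(X\setminus O)\times[0,1]$ is a continuous homotopy between them, for open sets $O$ of arbitrarily small $p$-capacity. We write $[v]$ for the class of $v$ in the Newtonian space $\Nem pXY$. The problem is to minimize
\[ e_p(u)=\int_X g_u^p\ud\mu \]
over $[v]$, where $g_u$ is the minimal $p$-weak upper gradient. Throughout, $1<p<\infty$.

The main theorem of \cite{S2} gives a minimizer when $X$ is a compact doubling $p$-Poincar\'e space and $Y$ is a compact geodesic space with two properties: $Y$ is \emph{path representable}, and $\pi_1(Y)$ is Noetherian or torsion free hyperbolic. Path representability is recalled in Section 2.3. For finite complexes it means that all higher homotopy groups vanish. We replace both hypotheses by the optimal ones.

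Call $Y$ \emph{$p$-aspherical} if it is path representable, or if it is homotopy equivalent to a finite complex and $\pi_k(Y)=0$ for all integers $2\le k<p$. A group satisfies the \emph{minimal condition on centralizers}, (MC) for short, if it has no infinite strictly descending chain of centralizers of subsets \cite{Bry}. A class $[v]$ is \emph{closed under bounded convergence} if it contains every $u\in\Nem pXY$ that is an $L^p$-limit of maps in $[v]$ with bounded energy.

\begin{theorem}\label{exist}
Let $X$ be a compact doubling $p$-Poincar\'e space, $Y$ a compact geodesic $p$-aspherical space and $v\in\Nem pXY$. Suppose that $\pi_1(Y)$ satisfies \textup{(MC)}, or that $v$ is continuous. Then $[v]$ is closed under bounded convergence and contains a minimizer of $e_p$.
\end{theorem}

Noetherian groups, torsion free hyperbolic groups and all linear groups satisfy (MC). Thus Theorem \ref{exist} contains \cite[Theorem 1.1]{S2}. It also covers closed locally symmetric spaces of nonpositive curvature, and products of graphs, whose groups are singled out in \cite[Section 5.1]{S2} as escaping the argument given there. For $p\le2$, in particular in the harmonic case, the higher homotopy groups of a finite complex are unrestricted.

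Our main result is that the two conditions are also necessary. By a \emph{Riemannian polyhedron} we mean a finite connected simplicial complex with a piecewise smooth Riemannian metric.

\begin{theorem}\label{main}
Let $1<p<\infty$ and let $K$ be a finite connected simplicial complex. The following are equivalent, where $X$ ranges over all compact doubling $p$-Poincar\'e spaces.
\begin{itemize}
\item[(a)] $\pi_1(K)$ satisfies \textup{(MC)}, and $\pi_k(K)=0$ for $2\le k<p$.
\item[(b)] For every compact geodesic space $Y$ homotopy equivalent to $K$ and every $X$, each $p$-quasihomotopy class in $\Nem pXY$ contains a minimizer of $e_p$.
\item[(c)] For some Riemannian polyhedron $Y$ homotopy equivalent to $K$ and every $X$, each $p$-quasihomotopy class in $\Nem pXY$ is closed under bounded convergence.
\end{itemize}
\end{theorem}

The original goal of \cite{S1} was to prove closedness, and hence existence, for compact targets of nonpositive curvature. Theorem \ref{exist} does this for classes of continuous maps. For arbitrary classes both statements are false.

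\begin{theorem}\label{npc}
There is a compact, connected, locally \textup{CAT(0)} complex $Y$ of dimension three with the following property. For every $p\in(1,\infty)$ there are a compact doubling $p$-Poincar\'e space $X$ and a class $[v]\subset\Nem pXY$ on which $e_p$ has no minimum. The same holds for every compact geodesic space homotopy equivalent to $Y$.
\end{theorem}

The complex is obtained by enlarging an example of Leary and Minasyan \cite{LM}.

\subsection{Tools}
As in \cite{S1,S2}, we study quasihomotopies through lifts to the diagonal cover $P\colon\diaco Y\to Y\times Y$.

\begin{theorem}\label{lift}
Let $X$ be a compact doubling $p$-Poincar\'e space and $Y$ a compact geodesic $p$-aspherical space. Then $v,u\in\Nem pXY$ are $p$-quasihomotopic if and only if $(v,u)=P\circ h$ quasieverywhere for some $h\in\Nem pX{\diaco Y}$.
\end{theorem}

For path representable $Y$ this is \cite[Theorem 1.2]{S2}. It also extends the result of \cite[Section 4]{S3} that all Sobolev maps from a compact manifold to $S^k$ are $p$-quasihomotopic when $p\le k$. The new point is that, outside a set of zero $p$-capacity, compact subsets of $X$ have topological dimension less than $p$.

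Necessity in Theorem \ref{main} comes from two constructions.

\begin{theorem}\label{bubble}
Let $Y$ be a Riemannian polyhedron with $\pi_k(Y)\ne0$ for some $2\le k<p$. There is a doubling $p$-Poincar\'e space $X$ homeomorphic to $S^k$ and a Lipschitz map $v\colon X\to Y$ such that $e_p$ has no minimum on $[v]$.
\end{theorem}

\begin{theorem}\label{chain}
Let $K$ be a finite connected $p$-aspherical complex such that $\pi_1(K)$ fails \textup{(MC)}. There are a Riemannian polyhedron $Y$ homotopy equivalent to $K$, a compact doubling $1$-Poincar\'e space $X$, and a class $[v]\subset\Nem pXY$ on which $e_p$ has no minimum.
\end{theorem}

\subsection{Outline of approach}

\subsubsection*{Sections 2 and 3: Preliminaries and lifts}
After collecting known results we prove the dimension bound. Theorem \ref{lift} then follows from a selection theorem of Michael.

\subsubsection*{Section 4: Stability}
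We prove Theorem \ref{exist}. We follow the strategy of \cite[Section 5]{S2}, which is to lower the exponent and pass to the limit along loops. The limit lifts as soon as finitely many loops determine the relevant centralizer.

\subsubsection*{Section 5: Higher homotopy groups}
We put on $S^k$ a weight with a sequence of wells. A nontrivial sphere lowers its energy by moving to later wells, while all points have capacity bounded below.

\subsubsection*{Section 6: Chains of centralizers}
The domain is now an infinite graph, built one branch at a time. Each branch breaks some of the symmetry given by a centralizer and pushes the minimizers further out in the universal cover of $Y$. This proves Theorems \ref{npc} and \ref{chain}, and then Theorem \ref{main}.

\subsubsection*{Final remark}
Condition (b) concerns all metrics in a homotopy type. For a single Riemannian polyhedron, Theorem \ref{main} decides closedness completely. Our results also decide existence for it, except when it is $p$-aspherical and its group fails (MC) but has no chain as in Proposition \ref{infindex}. In that case our counterexample uses a specially chosen target.

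\section{Preliminaries}

\subsection{Poincar\'e inequalities and Newtonian spaces}
We use the standard definitions of \cite{BB,HKST}. A doubling $p$-Poincar\'e space is a metric space with a doubling measure that supports a weak $(1,p)$-Poincar\'e inequality. Let $X$ be a compact such space, with more than one point. Then Lipschitz functions are dense in $N^{1,p}(X)$, Newtonian maps are $p$-quasicontinuous, and a set of zero capacity lies in open sets of arbitrarily small capacity. Newtonian maps that agree almost everywhere agree quasieverywhere.

By \cite{KZ}, $X$ is a $q$-Poincar\'e space for some $q\in(1,p)$. We need the following facts, in which $\M$ is the maximal operator and $Z$ is a complete separable metric space.
\begin{itemize}
\item[(P1)] Let $0\le\rho\in L^q(\mu)$ be Borel. Any two distinct points $x,y$ at which $\M\rho^q$ is finite are joined by a curve $\gamma$ with $\ell(\gamma)\le Cd(x,y)$ and $\int_\gamma\rho<\infty$. This is a consequence of the modulus estimate \cite[Theorem 2]{Kei}; see also \cite[Section 3]{S3}.
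\item[(P2)] A map $X\to Z$ with an upper gradient in $L^q$ is measurable and belongs to $\Nem qXZ$, and likewise with $p$ in place of $q$. This is \cite[Theorem 1.11]{JJ}, applied to the distances from points of $Z$.
\item[(P3)] If $h\in\Nem qXZ$ has a $q$-weak upper gradient $g\in L^p$, then $h$ agrees almost everywhere with a map in $\Nem pXZ$. Indeed, $C(\M g^q)^{1/q}\in L^p$ is a Haj\l asz gradient of $h$; see \cite[Chapters 8 and 10]{HKST} and \cite[proof of Theorem 1.4]{S2}.
\item[(P4)] If $Y$ is compact, a sequence of bounded energy in $\Nem pXY$ has a subsequence converging in $L^p$ to a Newtonian map, and $e_p$ is lower semicontinuous under this convergence \cite[Theorem 2.7]{S2}.
\end{itemize}
By (P4), a class that is closed under bounded convergence contains a minimizer.

\subsection{Some group theory}
Let $C(A)$ denote the centralizer of a subset $A$ of a group $G$. Condition (MC) is equivalent to requiring that every $A\subset G$ have a finite subset with the same centralizer. It therefore holds in Noetherian groups. It holds in linear groups, because the centralizer of a set of matrices depends only on its linear span. It holds in torsion free hyperbolic groups, where the centralizer of a set is $G$, a maximal cyclic subgroup, or trivial.

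Call a finite set $S\subset G$ \emph{unstable} if there are $a_1,a_2,\ldots\in G$ such that the sequence $C(S\cup\{a_1,\dots,a_i\})$ is not eventually constant. Conjugates of unstable sets are unstable. If $G$ fails (MC), then $\{s\}$ is unstable for some $s\neq1$.

\begin{lemma}\label{group}
If $S$ is unstable, there are $b\in G$ and $g\in C(S)$ such that $gbg^{-1}\notin\{b,b^{-1}\}$ and both $S\cup\{b\}$ and $S\cup\{gbg^{-1}\}$ are unstable.
\end{lemma}
\begin{proof}
Put $S_i=S\cup\{a_1,\dots,a_i\}$. After discarding the $a_i$ that do not change the centralizer, we can choose $g_i\in C(S_{i-1})\setminus C(S_i)$ for every $i\ge1$. For $x\in\langle S_{i-1}\rangle$, the element $b=xa_i$ does not commute with $g_i$. The set $S\cup\{b\}$ is unstable, and so is its conjugate $S\cup\{g_ibg_i^{-1}\}$.

If the lemma fails, then $g_ixa_ig_i^{-1}=(xa_i)^{-1}$ for all such $i$ and $x$. Taking $x=1$ gives $g_ia_ig_i^{-1}=a_i^{-1}\ne a_i$. It follows that $a_ixa_i^{-1}=x^{-1}$ for all $x\in\langle S_{i-1}\rangle$. For $i=3$ this shows that $\langle S_2\rangle$ is abelian. For $i=2$ and $x=a_1$ it then gives $a_1=a_1^{-1}$, a contradiction.
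\end{proof}

\subsection{The diagonal cover}
Let $Y$ be a compact geodesic space with a universal cover $\widetilde Y$. Then $\widetilde Y$ is a proper geodesic space, on which $G=\pi_1(Y)$ acts freely, properly and cocompactly by isometries. The \emph{diagonal cover} is
\[ \diaco Y=(\widetilde Y\times\widetilde Y)/G. \]
We write its points as $[y,y']$. They may be identified with the fixed-endpoint homotopy classes $[\gamma]$ of paths in $Y$. The projection $P=(P_0,P_1)\colon\diaco Y\to Y\times Y$ is a locally isometric covering. Following \cite{S2}, $Y$ is \emph{path representable} if $P_0$ and $P_1$ are homotopic. Compact locally CAT(0) geodesic spaces have this property \cite[Lemma 3.5]{S2}.

If $\phi\colon Y\to Y'$ is a homotopy equivalence, then quasicontinuous maps $u,v$ into $Y$ are $p$-quasihomotopic exactly when $\phi\circ u$ and $\phi\circ v$ are. To see this, compose with a homotopy inverse and concatenate.

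\section{Lifts}

Put $m=\lceil p\rceil\ge2$. The first step of the next proof is the averaging argument of \cite[Section 4]{S3}.

\begin{lemma}\label{dim}
There is a set $N\subset X$ with $\Cp_p(N)=0$ such that every compact subset of $X\setminus N$ has covering dimension at most $m-1$.
\end{lemma}
\begin{proof}
Since $p\le m$, there are $\psi_i\in C_c^\infty(\R^m)$ with $\psi_i(0)=1$ and $\|\psi_i\|_{W^{1,p}}\to0$. If $f\colon X\to\R^m$ is $L$-Lipschitz, then
\[ \Cp_p(f^{-1}(y))\le\int_X\big(|\psi_i|^p+L^p|\nabla\psi_i|^p\big)(f(x)-y)\ud\mu(x). \]
The integral of the right side over $y\in\R^m$ tends to zero. By Fatou's lemma, $\Cp_p(f^{-1}(y))=0$ for almost every $y$.

Consequently $C(X;\R^m)$ has a dense sequence $(f_i)$ with $\Cp_p(f_i^{-1}(0))=0$. Let $N=\bigcup_if_i^{-1}(0)$, and let $A\subset X\setminus N$ be compact. By Tietze's theorem, every continuous map $A\to\R^m$ is a uniform limit of maps omitting $0$. By translation the same holds for any other value, so no map $A\to\R^m$ has a stable value. This implies $\dim A\le m-1$ \cite[Theorem VI 2]{HW}.
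\end{proof}

We use the following case of Michael's theorem \cite[Theorem 1.2]{Mic}. Let $A$ be a compact metric space with $\dim A\le n+1$. Let $\Phi$ be a lower semicontinuous map from $A$ to the nonempty closed subsets of a complete metric space. Suppose that each $\Phi(x)$ is $n$-connected. Suppose also that for each $\varepsilon>0$ there is $\delta>0$ such that, for all $x$, every subset of $\Phi(x)$ of diameter less than $\delta$ contracts in a subset of $\Phi(x)$ of diameter less than $\varepsilon$. Then any continuous selection of $\Phi$ on a closed, possibly empty, subset of $A$ extends to one on $A$.

\begin{proof}[Proof of Theorem \ref{lift}]
A $p$-quasihomotopy $H$ from $v$ to $u$ gives the quasicontinuous lift $h(x)=[H(x,\cdot)]$. It is continuous along $p$-almost every curve and $P$ is a local isometry, so $g_v+g_u$ is a $p$-weak upper gradient of $h$. Hence $h$ is Newtonian. Conversely, if $h$ is a Newtonian lift and $Y$ is path representable, we compose $h$ with a homotopy $P_0\simeq P_1$. Both arguments are from \cite[Section 3]{S2}.

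In the remaining case we use only that $h$ is quasicontinuous. Composing with a homotopy equivalence, we may therefore assume that $Y$ is a finite complex in a Euclidean space. Let $r$ retract a neighbourhood onto $Y$. By Lemma \ref{dim} there are compact sets $X_1\subset X_2\subset\cdots$ with $\Cp_p(X\setminus X_i)\to0$ and $\dim X_i\le m-1$, on which $h$ is continuous and $P\circ h=(v,u)$. For $x\in X_i$ let
\[ \Phi(x)=\{\gamma\in C([0,1];Y):[\gamma]=h(x)\}. \]
We check Michael's hypotheses with $n=m-2$.

The set $\Phi(x)$ is closed and is a path component of the space of paths from $v(x)$ to $u(x)$. Thus $\pi_j(\Phi(x))=\pi_{j+1}(Y)=0$ for $1\le j\le m-2$, since $m-1<p$. The homotopy $(\gamma,\tau)\mapsto r((1-\tau)\gamma+\tau\gamma_0)$ contracts a small subset of $\Phi(x)$ to any of its points $\gamma_0$, with the required uniformity. Finally, given $\gamma\in\Phi(x)$ and $x'\in X_i$ near $x$, set
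\[ \gamma_{x'}(t)=r\big(\gamma(t)+(1-t)(v(x')-v(x))+t(u(x')-u(x))\big). \]
Then $x'\mapsto[\gamma_{x'}]$ is a continuous lift of $(v,u)$ that agrees with $h$ at $x$, hence near $x$. So $\gamma_{x'}\in\Phi(x')$, and $\Phi$ is lower semicontinuous on $X_i$.

Choose a continuous selection on $X_1$ and extend it successively to $X_2,X_3,\dots$. The selected paths, with arbitrary values off $\bigcup_iX_i$, form a $p$-quasihomotopy from $v$ to $u$.
\end{proof}

\section{Stability}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $u_j\in[v]$ have bounded energy and converge in $L^p$ to $u\in\Nem pXY$. Let $h_j$ be a Newtonian lift of $(v,u_j)$. We fix Borel representatives, taking $v$ continuous in the second case of the theorem. By Theorem \ref{lift} and (P4), it suffices to find a Newtonian lift of $(v,u)$.

\subsubsection*{Step 1: Good curves}
Let $q<p$ be as in Section 2.1. Pass to a subsequence such that the sets $A_j=\{d(u_j,u)>1/j\}$ satisfy $\mu(A_j)^{1/q-1/p}\le2^{-j}$. The function $f_j=(d(u_j,u)-1/j)_+$ has $g_{f_j}\le(g_{u_j}+g_u)\chi_{A_j}$ almost everywhere. By H\"older's inequality, $\sum_j(f_j+g_{f_j})\in L^q$.

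Along $p$-almost every curve, $P\circ h_j=(v,u_j)$ for all $j$, and each of the maps $v,u,u_j,h_j,f_j$ is absolutely continuous and satisfies the upper gradient inequality on all subcurves. Choose a Borel function $0\le\rho_0\in L^p$ with infinite integral on all other nonconstant rectifiable curves, and put
\[ \rho=\rho_0+\sum_j(f_j+g_{f_j})\in L^q. \]
Call a nonconstant rectifiable curve \emph{good} if $\int_\gamma\rho<\infty$. On a good curve,
\[ \sup_\gamma f_j\le\frac1{\ell(\gamma)}\int_\gamma f_j+\int_\gamma g_{f_j}\longrightarrow0, \]
so $u_j\circ\gamma\to u\circ\gamma$ uniformly.

Fix $x_0$ with $\M\rho^q(x_0)<\infty$, and let $X_0$ be the union of the good curves starting at $x_0$. By (P1), $X_0$ has full measure. A good curve that meets $X_0$ is contained in it.

\subsubsection*{Step 2: Finitely many loops suffice}
Choose points $\tilde v,\tilde u,\tilde u_j\in\widetilde Y$ over $v(x_0)$, $u(x_0)$ and $u_j(x_0)$, with $\tilde u_j\to\tilde u$. For a good loop $\gamma$ at $x_0$, define $v_\gamma\in G$ by requiring that the lift of $v\circ\gamma$ from $\tilde v$ end at $v_\gamma\tilde v$. Define $u_\gamma$ and $u_{j,\gamma}$ in the same way. By Step 1, $u_{j,\gamma}=u_\gamma$ for large $j$.

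The elements $v_\gamma$ form a subgroup $H\le G$. We claim that there are good loops $\gamma_1,\dots,\gamma_n$ with
\begin{equation}\label{fin}
C(v_{\gamma_1},\dots,v_{\gamma_n})=C(H).
\end{equation}
This is immediate under (MC). Suppose instead that $v$ is continuous. Take a finite $\eta$-net of $X$ that contains $x_0$ and lies in $\{\M\rho^q<\infty\}$. Using (P1), join any two net points at distance at most $3\eta$ by a good curve of length at most $3C\eta$. Every loop at $x_0$ is within uniform distance $(3C+2)\eta$ of a suitably parametrized concatenation of these curves. For small $\eta$, the images of the two loops under $v$ are homotopic, by uniform continuity. Hence $H$ is a quotient of the fundamental group of a finite graph. It is finitely generated, and \eqref{fin} follows.

\subsubsection*{Step 3: The limit lift}
Write $h_j(x_0)=[\tilde v,k_j\tilde u_j]$ with $k_j\in G$. For a good loop $\gamma$ at $x_0$, the path $h_j\circ\gamma$ is a closed lift of $(v,u_j)\circ\gamma$. This means that $k_ju_{j,\gamma}=v_\gamma k_j$. Therefore
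\begin{equation}\label{conj}
u_\gamma=k_j^{-1}v_\gamma k_j\qquad\text{for all }j\ge j(\gamma).
\end{equation}
Fix $i\ge\max_lj(\gamma_l)$. For $j\ge i$, the element $k_jk_i^{-1}$ commutes with each $v_{\gamma_l}$, and so with $H$ by \eqref{fin}. Taking $j$ large in \eqref{conj} now gives $u_\gamma=k_i^{-1}v_\gamma k_i$ for \emph{every} good loop $\gamma$ at $x_0$. In other words, the lift of $(v,u)\circ\gamma$ from $\hat y=[\tilde v,k_i\tilde u]$ is always closed.

For $x\in X_0$ we may thus define $h(x)$ as the endpoint of the lift from $\hat y$ of $(v,u)\circ\gamma$, where $\gamma$ is any good curve from $x_0$ to $x$. Put $h=\hat y$ off $X_0$. Along each good curve, $h$ is either constant or a continuous lift of $(v,u)$. So $g_v+g_u+\varepsilon\rho$ is an upper gradient of $h$ for every $\varepsilon>0$. By (P2) and (P3), $h$ has a representative in $\Nem pX{\diaco Y}$. It lifts $(v,u)$ almost everywhere, hence quasieverywhere.
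\end{proof}

\section{Higher homotopy groups}

Let $Y$ and $2\le k<p$ be as in Theorem \ref{bubble}. Embed $Y$ bi-Lipschitzly in a Euclidean space, as the image of a Lipschitz retraction $r$ of a neighbourhood. Energies always refer to the original metric of $Y$. A map is \emph{essential} if it is not homotopic to a constant.

\subsection{A model problem}
For continuous, locally Newtonian maps $f$ from subsets of $\R^k$ to $Y$, put
\[ \E(f;A)=\int_Ag_f^p\max\{1,|z|\}^{p-1}\ud z,\qquad \E(f)=\E(f;\R^k). \]
On the annulus $A_t=\{t\le|z|\le2t\}$, $t\ge1$, Morrey's inequality gives
\begin{equation}\label{morrey}
(\osc_{A_t}f)^p\le Ct^{1-k}\E(f;A_t).
\end{equation}
Summing over dyadic annuli, we see that maps with $\E(f)<\infty$ extend continuously to $S^k=\R^k\cup\{\infty\}$, and that sets of bounded $\E$ are equicontinuous on $S^k$. There is an essential Lipschitz map that is constant near $\infty$. By the Arzel\`a--Ascoli theorem and lower semicontinuity, $\E$ attains its minimum $E_0>0$ among essential maps, say at $f_0$.

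\begin{lemma}\label{cut}
There is $C_1$ such that the following holds for all large $T$. If $f$ is defined on $\overline B(0,T)$ and has energy $e=\E(f;B(0,T))\le E_0$, then there is $f'\colon\R^k\to Y$ with
\[ \E(f')\le e+C_1E_0/\log T \]
that equals $f$ on $B(0,\sqrt T)$ and is constant outside $B(0,T)$. The values of $f$ and $f'$ on $\{|z|\ge\sqrt T\}$ together form a set of diameter at most $C_1T^{(1-k)/(2p)}$.
\end{lemma}
\begin{proof}
Choose $t\in[\sqrt T,T/2]$ with $\E(f;A_t)\le CE_0/\log T$, and a point $y\in f(A_t)$. Let $\chi$ be a $1/t$-Lipschitz cutoff, equal to $1$ on $B(0,t)$ and $0$ off $B(0,2t)$. Set $f'=r(y+\chi(f-y))$. By \eqref{morrey} this is defined for large $T$, and
\[ \E(f';A_t)\le C\E(f;A_t)+Ct^{k-1}(\osc_{A_t}f)^p\le C\E(f;A_t). \]
The last assertion also follows from \eqref{morrey}.
\end{proof}

\subsection{The weighted sphere}
Fix a Riemannian metric on $X=S^k$ that contains a flat unit ball $B(0,1)$. Let $x_j=4^{-j}e_1$ and $B_j=B(x_j,R_j)$ for $j\ge1$, where $R_j\le4^{-j-2}$. The balls $3B_j$ are disjoint. Given $T_j>1$, define
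\[ \sigma(x)=\min\{T_j,R_j/|x-x_j|\}\ \text{ on }B_j,\qquad \sigma=1\ \text{ on }X'=X\setminus\bigcup_jB_j, \]
and let $\mathrm d\mu=\sigma^{1-p}\ud x$. We relate the parameters by
\[ R_j^{k-p}T_j^{1-k}=c_j:=c(1+2^{-j}), \]
with $c>0$ to be chosen. For fixed $c$, every sufficiently large $T_j$ is allowed. If $u$ is a Newtonian map on $X$ and $f_j(z)=u(x_j+R_jz/T_j)$, a change of variables gives
\begin{equation}\label{scale}
\int_{B_j}g_u^p\ud\mu=c_j\,\E(f_j;B(0,T_j)).
\end{equation}

\begin{lemma}\label{sphere}
The space $(X,\mu)$ is a doubling $p$-Poincar\'e space. On it, Newtonian maps and $p$-quasihomotopies are continuous. Moreover $\osc_{X'}u\le C_0e_p(u)^{1/p}$ for all $u\in\Nem pXY$, where $C_0$ does not depend on $c$ or $(T_j)$.
\end{lemma}
\begin{proof}
Extend $\sigma$ from $B(0,1)$ to $\R^k$ by $1$. It is an $A_1$ weight. Indeed, a ball $B$ that meets some $B_j$ of larger radius lies in $3B_j$, where $\sigma$ is a two-sided truncation of the $A_1$ weight $R_j/|x-x_j|$. For any other ball $B$, all $B_j$ meeting $B$ lie in $3B$. Since $\int_{B_j}\sigma\le C|B_j|$, we get $\int_B\sigma\le C|B|\le C|B|\inf_B\sigma$.

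Thus $\sigma^{1-p}$ is an $A_p$ weight, so it is doubling and supports a $p$-Poincar\'e inequality \cite[Chapter 15]{HKM}. These properties hold locally on the compact connected space $X$, hence globally \cite{BB2}.

Put $a=(k-1)p/(p-1)$, so that $k-1<a<k$. For a Lipschitz function $\varphi$ with Riemannian mean $\bar\varphi$, the Riesz potential estimate and H\"older's inequality give
\[ |\varphi(x)-\bar\varphi|\le C\|\nabla\varphi\|_{L^p(\mu)}J(x)^{(p-1)/p},\qquad J(x)=\int_Xd(x,y)^{-a}\sigma(y)\ud y. \]
If $x\notin B_j$, the contribution of $B_j$ to $J(x)$ is at most $C\int_{B_j}d(x,y)^{-a}\ud y$. This is because $\sigma\le2$ on $B_j\setminus\frac12B_j$, while $d(x,\cdot)$ is comparable to a constant on $\frac12B_j$. If $x\in B_j$, the contribution is at most
\[ T_j(R_j/T_j)^{k-a}\sup_{z'}\int_{\R^k}|z-z'|^{-a}\min\{1,|z|^{-1}\}\ud z=Cc_j^{-1/(p-1)}. \]
Hence $J\le C$ on $X'$, and $J\le C+Cc^{-1/(p-1)}$ on $X$.

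By density, every Newtonian function has a continuous representative satisfying these estimates. In particular $\sup|\varphi|\le C(c,\mu)\|\varphi\|_{N^{1,p}}$, so the capacities of nonempty open sets are bounded below. This gives the continuity statements. For the oscillation bound, take $\varphi=d(u,y)$ with $y\in u(X')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bubble}]
Choose $\delta>0$ such that for each $y_0\in Y$ some map $\Psi\colon Y\to Y$ homotopic to the identity collapses $B(y_0,2\delta)$ to $y_0$. One can take $\Psi(y)=r(y_0+\chi(y)(y-y_0))$ for a suitable cutoff $\chi$. Next choose $c$ with $C_0(cE_0)^{1/p}<\delta$. Finally choose $T_j\to\infty$ so large that Lemma \ref{cut} applies and
\begin{equation}\label{choice}
C_1T_j^{(1-k)/(2p)}<\delta,\qquad \frac c{c_j}+\frac{C_1}{\log T_j}<1.
\end{equation}

Apply Lemma \ref{cut} to $f_0$ with $T=T_j$, rescale the result to $B_j$, and extend it by a constant. This gives $v_j\in\Nem pXY$ with $\limsup_je_p(v_j)\le cE_0$, by \eqref{scale}. The modified maps converge uniformly to $f_0$ on $S^k$. So for large $j$ all $v_j$ lie in one essential homotopy class, which has a Lipschitz representative $v$. Then $\inf_{[v]}e_p\le cE_0$, and all maps in $[v]$ are essential by Lemma \ref{sphere}.

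It remains to show that no essential $u$ has $e_p(u)\le cE_0$. Suppose $e_p(u)\le cE_0$, and put $y_0=u(0)$. Then $u(X')\subset B(y_0,\delta)$. By \eqref{scale}, Lemma \ref{cut} and \eqref{choice}, the rescaled maps $f_j$ satisfy
\[ \E(f_j')\le\Big(\frac c{c_j}+\frac{C_1}{\log T_j}\Big)E_0<E_0. \]
So every $f_j'$ is inessential. Moreover $\Psi\circ f_j'=\Psi\circ f_j$ on $B(0,T_j)$, since $f_j$ and $f_j'$ differ only where both take values in $B(y_0,2\delta)$. The map $\Psi\circ u$ equals $y_0$ on $X'$ and, by continuity of $u$ at $0$, on all but finitely many $B_j$. Its class in $\pi_k(Y,y_0)$ is therefore a finite sum of the trivial classes of the maps $\Psi\circ f_j'$. Hence $u$ is inessential.
\end{proof}

\section{Chains of centralizers}

In this section $Y$ is a compact geodesic $p$-aspherical space, $G=\pi_1(Y)$, and $o\in\widetilde Y$ is a fixed point.

\subsection{Lasso graphs}
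A \emph{lasso} consists of two copies of $[0,1]$, the \emph{stem} and the \emph{loop}, with the point $1$ of the stem glued to both ends of the loop. The stem has a weight $\alpha$ and the loop a weight $\beta$, where $0<\alpha\le\beta$. The loop also has a \emph{label} $b\in G$.

\begin{definition}
A lasso graph is obtained from the root, a copy of $[0,1]$ of weight $1$, by attaching a finite or infinite sequence of lassos. The point $0$ of each stem is glued to a previously unused interior point of the root or of an earlier loop. A branch is a lasso attached to the root together with all its descendants. We require every branch to be finite.
\end{definition}

We call the root, the stems and the loops \emph{pieces}, and write $w_e$ for the weight of a piece $e$. For a family $U=(U_e)$ of absolutely continuous paths in a metric space, one for each piece, put
\[ E(U)=\sum_ew_e\int_0^1|\dot U_e|^p\ud\theta. \]

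\begin{proposition}\label{real}
Every lasso graph carries a metric and a measure that make it a compact doubling $1$-Poincar\'e space $X$ with the following property. For complete separable $Z$, the space $\Nem pXZ$ consists of the maps $u$ that are absolutely continuous on each piece and have $E(u)<\infty$, and $e_p(u)=E(u)$.
\end{proposition}
\begin{proof}
We use a length metric and a measure $\mathrm d\mu=\varrho\ud\mathcal H^1$. The root has length $1$ and density $\varrho=1$. Suppose the next lasso is attached at a point of density $\varrho_0$. Identify its stem with an interval $[\tau r,r]$, attached at $r$, and put $\varrho(t)=\varrho_0(t/r)^p$ on it. Give its loop length $\ell$ and constant density $\varrho_0\tau^p$. For any $r>0$ there are unique $\tau\in(0,1)$ and $\ell>0$ with
\begin{gather*}
\alpha=\Big(\int_{\tau r}^r\varrho^{-1/(p-1)}\ud t\Big)^{1-p}=\varrho_0\big((p-1)r(\tau^{-1/(p-1)}-1)\big)^{1-p},\\
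\beta=\varrho_0\tau^p\ell^{1-p}.
\end{gather*}
Parametrize each piece by $\theta\in[0,1]$ proportionally to $\int\varrho^{-1/(p-1)}\ud\mathcal H^1$. The $\mu$-integral over $e$ of the $p$th power of the metric speed of $u$ is then $w_e\int_0^1|\dot u_e|^p\ud\theta$. Since $\beta\ge\alpha\ge\varrho_0\tau((p-1)r)^{1-p}$, we have
\begin{equation}\label{ell}
\ell\le(p-1)\tau r.
\end{equation}
Choose $r$ so small that the length $L_n$ of this, the $n$th, lasso is at most one tenth of the shortest edge of the graph built so far. Here all attaching points, including the new one, count as vertices. Then $L_{n+1}\le L_n/10$, and all later lassos together have length at most $\ell/9$. The resulting space $X$ is compact and geodesic, and each arc in it lies in a finite subgraph.

We have $\mathcal H^1(B(x,R))\le CR$ for all balls. Indeed, the lassos with $L_n\le R$ contribute at most $2R$, and the root or any single lasso at most $CR$. If $n$ is the last index with $L_n>R$, the graph preceding the $n$th lasso has degree at most three and edges longer than $10R$. So it also contributes at most $CR$.

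Let $\varrho_x(s)$ be the density after distance $s$ along a shortest path from $x$ to the root, and let it be $1$ once the root is reached. This function is nondecreasing, and $\varrho\le\varrho_x(R)$ on $B(x,R)$. When the path is at the point $t$ of a stem, \eqref{ell} gives $s\le t+\ell\le pt$. Hence $(\log\varrho_x)'(s)\le p^2/s$ almost everywhere, and $\varrho_x(2s)\le2^{p^2}\varrho_x(s)$. For $R\le1/2$, continuing the path along the root if necessary, we obtain
\[ \mu(B(x,4R))\le CR\varrho_x(4R)\le CR\varrho_x(R/2)\le C\mu(B(x,R)). \]
Since $X$ has diameter less than $2$, the measure is doubling.

Let $g$ be an upper gradient of $f$, and let $x,y$ lie in a ball $B$ of radius $R$. A geodesic from $x$ to $y$ lies in $2B$, and $\varrho\ge\min\{\varrho(x),\varrho(y)\}$ on it. Therefore
\[ \varrho(x)\varrho(y)|f(x)-f(y)|\le(\varrho(x)+\varrho(y))\int_{2B}g\ud\mu. \]
Integrating against $\mathcal H^1\times\mathcal H^1$ gives
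\[ \int_B\int_B|f(x)-f(y)|\ud\mu\ud\mu\le CR\mu(B)\int_{2B}g\ud\mu, \]
which implies the $1$-Poincar\'e inequality.

Every nontrivial subarc of a piece has positive $p$-modulus. So a Newtonian map is absolutely continuous on each piece, with speed at most $g_u$. Conversely, the speed of a map that is absolutely continuous on each piece is an upper gradient, because a curve with distinct endpoints contains an arc joining them. With (P2) this proves the last assertion.
\end{proof}

\subsection{A criterion for nonexistence}
A \emph{labelled map} on a lasso graph is a family $U=(U_e)$ of paths in $\widetilde Y$ with $E(U)<\infty$ that respects all gluings except those at the terminal ends of loops. There we require instead
\[ U_e(1)=b\,U_e(0),\qquad b\text{ the label of the loop }e. \]
If $g$ centralizes all labels, then $gU$ is again a labelled map, with the same energy on each piece. Write $U(x)$ for the value at a point $x$ of the root. Let $\U_R$ be the set of labelled maps with $d(U(0),o)\le R$, with the uniform metric. On a finite graph the energy of each piece is lower semicontinuous, and $E$ has compact sublevel sets in $\U_R$.

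Call a nonempty family of finite lasso graphs \emph{escaping} if, for each member $\T$ and each $R>0$, one can attach a new branch to $\T$ with the following property. After the weights of the branch are multiplied by any sufficiently small $\varepsilon>0$, the enlarged graph is in the family and satisfies
\begin{equation}\label{esc}
\inf E<\inf_{\U_R}E.
\end{equation}
The left infimum is over all labelled maps.

\begin{proposition}\label{crit}
If there is an escaping family, then there are a compact doubling $1$-Poincar\'e space $X$ and a class $[v]\subset\Nem pXY$ on which $e_p$ has no minimum.
\end{proposition}
\begin{proof}
Start with a member $\T_0$, a labelled map $U_0$ on it, and $\eta_0=1$. Suppose we have $\T_{j-1}$, labelled maps $U_0,\dots,U_{j-1}$ on it, and positive numbers $\eta_0,\dots,\eta_{j-1}$. Attach the branch given for $R=j$. Extend each $U_i$ over it, using constant stems and geodesics on the loops. Choose $\varepsilon$ so small that the enlarged graph $\T_j$ is in the family, \eqref{esc} holds, and the energy of each $U_i$ increases by at most $2^{-j}\eta_i$. Then choose $U_j$ on $\T_j$ and $\eta_j>0$ with
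\[ E(U_j)+\eta_j<\inf_{\U_j}E\qquad\text{on }\T_j. \]

Let $X=\bigcup_j\T_j$, realized as in Proposition \ref{real}. Each $U_j$ has been extended to a labelled map on $X$. Any labelled map $U$ on $X$ has $d(U(0),o)\le j$ for some $j\ge1$. Its energy on $\T_j$ alone then exceeds the total energy of $U_j$. So $E$ has no minimum among labelled maps on $X$.

Let $v\in\Nem pXY$ be the projection of $U_0$. If $U$ is a labelled map with projection $u$, then $[U_0,U]$ is a well-defined Newtonian lift of $(v,u)$. Thus $u\in[v]$ by Theorem \ref{lift}. Conversely, let $u\in[v]$ and let $h$ be a Newtonian lift of $(v,u)$. As $G$ acts freely, on each piece there is a unique path $U$ with $[U_0,U]=h$. These paths form a labelled map projecting to $u$. In both cases $e_p(u)=E(U)$, so $e_p$ has no minimum on $[v]$.
\end{proof}

To verify \eqref{esc} we will minimize several energies in order of priority.

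\begin{lemma}\label{lex}
Let $F_0,\dots,F_n\ge0$ be lower semicontinuous functions on a metric space $\U$, whose sum has compact sublevel sets. Let $(a_0,\dots,a_n)\in[0,\infty)^{n+1}$ be lexicographically strictly smaller than $(F_0(U),\dots,F_n(U))$ for every $U\in\U$. Then there are $\lambda_1\ge\dots\ge\lambda_n>0$ such that, for all small $\varepsilon>0$,
\[ a_0+\varepsilon\sum_{i=1}^n\lambda_ia_i<\inf_{\U}\Big(F_0+\varepsilon\sum_{i=1}^n\lambda_iF_i\Big). \]
\end{lemma}
\begin{proof}
The infimum is attained when it is finite, so a pointwise strict inequality suffices. This settles $n=0$. For $n\ge1$, apply the induction hypothesis to $F_1,\dots,F_n$ on the closed set $\{F_0\le a_0\}=\{F_0=a_0\}$. We obtain $1=\lambda_1\ge\dots\ge\lambda_n>0$ such that $F=\sum_{i\ge1}\lambda_iF_i$ exceeds $a=\sum_{i\ge1}\lambda_ia_i$ on that set. Thus $F_0>a_0$ on the compact set $\{F\le a,\ F_0\le a_0+1\}$. Hence $F_0\ge a_0+\eta$ on $\{F\le a\}$ for some $\eta>0$. If $\varepsilon a<\eta$, then $F_0+\varepsilon F>a_0+\varepsilon a$ both on $\{F\le a\}$ and on $\{F>a\}$.
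\end{proof}

\subsection{A target of nonpositive curvature}

\begin{proposition}\label{infindex}
Suppose there are $a_1,a_2,\ldots\in G$ such that $C(a_1,\dots,a_{n+1})$ has infinite index in $C(a_1,\dots,a_n)$ for all $n\ge1$. Then there is an escaping family.
\end{proposition}
\begin{proof}
Take the finite lasso graphs whose tuple of labels is conjugate to $(a_1,\dots,a_n)$ for some $n\ge1$. Let $\T$ be one of them. Conjugating the sequence, we may assume that its labels are $a_1,\dots,a_n$. Fix $R$ and an unused interior point $x$ of the root. The values at $x$ of the minimizers of $E$ in $\U_R$ form a compact set $A$. Let $U$ be one such minimizer.

Attach at $x$ a lasso with label $b$ and both weights $1$. If its stem starts at $z\in\widetilde Y$, its least possible energy is
\[ D_b(z)=\min_y\big(d(z,y)^p+d(y,by)^p\big)\ge3^{-p}d(z,bz)^p. \]
As $g$ ranges over $C(a_1,\dots,a_n)$, the element $b=ga_{n+1}g^{-1}$ takes infinitely many values. Since the action is proper, we can choose $g$ with
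\[ \min_AD_b>D_{a_{n+1}}(U(x))=D_b(gU(x)). \]
Let $F_0$ be the energy on $\T$ and $F_1$ the energy on the new lasso. The optimal extension of $gU$ has $(F_0,F_1)$ lexicographically smaller than every map in $\U_R$. Lemma \ref{lex} gives \eqref{esc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{npc}]
We use \cite[Proposition II.11.13]{BH}: if $A$ is compact and nonpositively curved, then attaching $A\times[0,1]$ to a nonpositively curved space by local isometries at both ends preserves nonpositive curvature.

Let $\zeta=2+i$. To the flat torus $\mathbb C/\Z[i]$ attach two copies of $(\mathbb C/\bar\zeta\Z[i])\times[0,1]$, each by $z\mapsto z$ at one end and $z\mapsto\zeta z/\bar\zeta$ at the other. With one copy this is the example of \cite{LM}. The resulting space $Y_0$ is nonpositively curved. Writing $[z]$ for the group element given by $z\in\Z[i]$, we have
\[ G_0=\pi_1(Y_0)=\big\langle\Z[i],t_1,t_2\ \big|\ t_j[\bar\zeta z]t_j^{-1}=[\zeta z],\ z\in\Z[i],\ j=1,2\big\rangle. \]
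The two segments $\{0\}\times[0,1]$ form a wedge $W$ of two circles, with fundamental group $F=\langle t_1,t_2\rangle$. Locally $Y_0$ is the product of a flat disc and a tree, and $W$ is the product of a point and a subtree. So the inclusion of $W$ is a local isometry. Attach $W\times[0,1]$ by this inclusion at both ends. We obtain a nonpositively curved three-dimensional complex $Y$ with
\[ G=\pi_1(Y)=\langle G_0,t_3\mid t_3ft_3^{-1}=f,\ f\in F\rangle. \]

Put $a_n=t_1^nt_2^{-n}\in F$. Fix $n\ge1$ and let $z=[\zeta^n]$. The relations show that $z$ commutes with $a_1,\dots,a_n$. On the other hand, the word
\[ a_{n+1}za_{n+1}^{-1}=t_1^{n+1}t_2^{-1}[\bar\zeta^n]t_2t_1^{-n-1} \]
is reduced, because $\zeta$ does not divide $\bar\zeta^n$. By Britton's lemma \cite[Chapter IV]{LS}, $z$ does not commute with $a_{n+1}$. It follows that $z^{-1}a_{n+1}z\notin F$, since the retraction $G_0\to F$ killing $\Z[i]$ sends this element to $a_{n+1}$.

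Now $g=zt_3$ centralizes $a_1,\dots,a_n$. For $l\ge1$, the word
\[ g^{-l}a_{n+1}g^l=(t_3^{-1}z^{-1})^{l-1}\,t_3^{-1}(z^{-1}a_{n+1}z)t_3\,(zt_3)^{l-1} \]
is reduced with respect to $t_3$, so it does not represent $a_{n+1}$. Thus no positive power of $g$ centralizes $a_{n+1}$, and the hypothesis of Proposition \ref{infindex} holds. This hypothesis depends only on $G$. Every compact geodesic space homotopy equivalent to $Y$ is $p$-aspherical for all $p$, so Proposition \ref{crit} completes the proof.
\end{proof}

\subsection{Arbitrary chains}
When the indices in a chain are finite, we cannot make conjugates arbitrarily long. Instead we choose a metric that tells them apart.

\begin{lemma}\label{target}
Let $K$ be a finite connected complex and $1\ne s\in G=\pi_1(K)$. There is a Riemannian polyhedron $Y$ homotopy equivalent to $K$ that contains a compact orientable hyperbolic surface $\Sigma$ with geodesic boundary, such that:
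\begin{itemize}
\item[(1)] The map $\pi_1(\Sigma)\to G$ is onto. One boundary component represents the conjugacy class of $s$ and is the unique shortest closed geodesic of $\Sigma$.
\item[(2)] Let $\gamma$ be a rectifiable path with endpoints in $\Sigma$, or a rectifiable noncontractible loop. If $\gamma$ is not contained in $\Sigma$, it is homotopic to a strictly shorter curve in $\Sigma$, with fixed endpoints or freely, respectively.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s=s_1,\dots,s_n$ generate $G$, with $n\ge2$. Let $\Sigma$ be a sphere with $n+1$ holes, and map it simplicially to $K$ so that $n$ of its standard boundary generators go to the $s_i$. Choose a hyperbolic metric in which the first boundary component has length $\varepsilon$, and the other boundary components and the curves of a pants decomposition have length $2\varepsilon$. For small $\varepsilon$, the collar lemma \cite[Chapter 4]{Bus} shows that the first component is the unique shortest closed geodesic.

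Extend this metric to a piecewise smooth metric on the simplicial mapping cylinder $M$ of $\Sigma\to K$. Form $Y$ by gluing a product collar $\Sigma\times[0,1]$ to $M$ along $\Sigma\times\{1\}$. From now on $\Sigma$ means $\Sigma\times\{0\}$, and (1) holds. Write $\ell_0$ for length in this preliminary metric, and let $Y'=M\cup(\Sigma\times[\frac12,1])$.

The preimage of $\Sigma$ in $\widetilde Y$ is connected and cocompact, so its inclusion is a quasi-isometry \cite[Proposition I.8.19]{BH}. Hence there is a constant $A$ with the following property. If $\gamma$ is a loop, or a path with endpoints in $\Sigma\times\{\frac12\}$, then $\gamma$ is homotopic to a curve in $\Sigma$ of length at most $A(\ell_0(\gamma)+1)$. In the second case the endpoints move vertically. Let $\ell_*\in(0,1]$ be a lower bound for $\ell_0$ on noncontractible loops, and take $\Lambda>\max\{1,A(1+1/\ell_*)\}$. Multiply the length element by $1+2(\Lambda-1)t$ on $\Sigma\times\{t\}$ for $t\le\frac12$, and by $\Lambda$ on $Y'$.

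To prove (2), first let $\gamma$ be a noncontractible loop in $Y'$. Its length is $\Lambda\ell_0(\gamma)>A(\ell_0(\gamma)+1)$, as required. In all other cases, consider the maximal subpaths of $\gamma$ in $Y'$ that meet $M$. Each has $\ell_0\ge1$, so there are finitely many, and each can be replaced by a strictly shorter path in $\Sigma$. The rest of $\gamma$ lies in the collar, and we project it to $\Sigma$. This does not increase length, and it strictly shortens any part of positive length outside $\Sigma$.
\end{proof}

Fix such a $Y$. Let $\Omega\subset\mathbb H^2$ be the universal cover of $\Sigma$, a convex set bounded by geodesic lines. Let $\kappa\colon\Omega\to\widetilde Y$ lift the inclusion. It is equivariant for $\pi_1(\Sigma)\to G$. For $b\ne1$, put $|b|=\min_yd(y,by)$, and let $\Min(b)$ be the set where this minimum is attained. Among paths $c\colon[0,1]\to\widetilde Y$ with $c(1)=bc(0)$, the least value of $\int_0^1|\dot c|^p$ is $|b|^p$. We call the minimizers \emph{$b$-minimal}. Their starting points form $\Min(b)$.

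Let $W(b)$ be the set of $w\in\pi_1(\Sigma)$ that map to $b$ and have translation length $|b|$. By Lemma \ref{target}(2), the $b$-minimal paths are exactly the constant speed $\kappa$-images of the segments $[z,wz]$, where $w\in W(b)$ and $z$ lies on the axis $A_w$. These axes form a locally finite family. The same lemma gives
\begin{equation}\label{axes}
\dist(\kappa(z),\Min(b))=\min_{w\in W(b)}\dist(z,A_w),\qquad z\in\Omega.
\end{equation}
By Lemma \ref{target}(1), each $w\in W(s)$ generates the stabilizer of a boundary line of $\Omega$.

Let $\mathcal P$ be the space of $s$-minimal paths. For $\theta\in(0,1)$ and $c\in\mathcal P$ put
\[ \phi_{b,\theta}(c)=\dist(c(\theta),\Min(b)). \]

\begin{lemma}\label{separate}
Let $b,b'\in G\setminus\langle s\rangle$.
\begin{itemize}
\item[(1)] Each level set of $\phi_{b,\theta}$ meets each compact subset of $\mathcal P$ in a finite set.
\item[(2)] Suppose $b'$ is conjugate to $b$ and $b'\notin\{b,b^{-1}\}$. For each $c\in\mathcal P$, we have $\phi_{b,\theta}(c)\ne\phi_{b',\theta}(c)$ for all but countably many $\theta$.
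\end{itemize}
\end{lemma}
\begin{proof}
A path $c\in\mathcal P$ lifts to a segment of a boundary line $L$ whose stabilizer maps onto $\langle s\rangle$. So $A_w\ne L$ for $w\in W(b)\cup W(b')$. The two lines do not cross, and by discreteness they have no common endpoint at infinity. They thus have a common perpendicular, of length $h>0$. If $t\mapsto z_t$ parametrizes $L$ by arc length and $z_{t_0}$ is the foot of this perpendicular, then
\begin{equation}\label{trig}
\sinh\dist(z_t,A_w)=\sinh h\,\cosh(t-t_0).
\end{equation}

For (1), the paths in a compact subset of $\mathcal P$ have lifts in a compact subset of $\Omega$. Only finitely many boundary lines meet this set, and only finitely many of the axes come within a given distance of it. For each such pair, \eqref{trig} takes a given value at most twice. A point of $L$ and a direction determine the lift of $c$, so (1) follows from \eqref{axes}.

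If (2) fails, there are $w\in W(b)$ and $w'\in W(b')$ whose functions \eqref{trig} agree at uncountably many points. They then have the same $h$ and $t_0$. Both axes lie in $\Omega$, hence on the same side of $L$, so $A_w=A_{w'}$. Since $|b|=|b'|$, we get $w'=w^{\pm1}$. Thus $b'=b^{\pm1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Choose $s\ne1$ with $\{s\}$ unstable, and let $Y$ be given by Lemma \ref{target}. Consider the finite lasso graphs whose set of labels is unstable and contains $s$. By Proposition \ref{crit}, it suffices to show that this family is escaping. Fix a member $\T$ with set of labels $S_0$, a radius $R$, and an unused interior point $x$ of the root.

\subsubsection*{Step 1: Choosing the branch}
Consider the pairs $(U,c)$, where $U$ minimizes $E$ in $\U_R$ on $\T$ and $c\in\mathcal P$. Among them take those with $d(U(x),c(0))$ least. The paths $c$ that occur form a nonempty compact set $\mathcal N_0\subset\mathcal P$.

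Suppose an unstable set $S_{i-1}\supset S_0$ and a nonempty compact set $\mathcal N_{i-1}$ have been defined. Pick $c_i\in\mathcal N_{i-1}$. Lemma \ref{group} gives $b$ and $b'\notin\{b,b^{-1}\}$ that are conjugate under $C(S_{i-1})$, such that adding either one to $S_{i-1}$ keeps it unstable. Neither lies in $\langle s\rangle$, since $C(S_{i-1})$ centralizes $s$. By Lemma \ref{separate}(2), there is $\theta_i\notin\{\theta_1,\dots,\theta_{i-1}\}$ with $\phi_{b,\theta_i}(c_i)\ne\phi_{b',\theta_i}(c_i)$. Let $b_i$ be the element giving the larger value, and write the other as $g_i^{-1}b_ig_i$ with $g_i\in C(S_{i-1})$. Then
\begin{equation}\label{gain}
\phi_{b_i,\theta_i}(g_ic_i)=\phi_{g_i^{-1}b_ig_i,\theta_i}(c_i)<\phi_{b_i,\theta_i}(c_i).
\end{equation}
Put $S_i=S_{i-1}\cup\{b_i\}$, and let $\mathcal N_i$ be the set of minimum points of $\phi_{b_i,\theta_i}$ on $\mathcal N_{i-1}$.

The set $\mathcal N_1$ is finite by Lemma \ref{separate}(1). The sets $\mathcal N_i$ are nonempty and decreasing, so $c_n\in\mathcal N_n$ for some $n$, and we stop there. The new branch has a lasso number $0$, with label $s$, attached at $x$. For $1\le i\le n$, it has a lasso number $i$, with label $b_i$, attached at the point $\theta_i$ of loop $0$. The enlarged graph has set of labels $S_n$, so it is in the family for all admissible weights.

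\subsubsection*{Step 2: Choosing the weights}
For labelled maps on the enlarged graph, let $F_0$ be the energy on $\T$. Let $F_1$ be the sum of the unweighted energies of the $n+1$ new loops. For $0\le i\le n$, let $F_{2+i}$ be the unweighted energy of stem $i$.

Minimize $F_0,\dots,F_{n+2}$ successively over $\U_R$. Minimizing $F_0$ makes the restriction to $\T$ a minimizer in $\U_R$. Minimizing $F_1$ makes each new loop minimal for its label; the loops can be chosen independently because the stems are still free. Minimizing $F_2$ leaves exactly the paths in $\mathcal N_0$ as possibilities for loop $0$. If loop $0$ is the path $c$, the least value of $F_{2+i}$ is $\phi_{b_i,\theta_i}(c)^p$ for $i\ge1$. So after minimizing $F_{2+i}$, the possibilities for loop $0$ form $\mathcal N_i$. In particular there is a lexicographic minimizer $U\in\U_R$ whose loop $0$ is $c_n$.

Define $U^*=g_nU$ off lasso $n$. This is a labelled map there, since $g_n\in C(S_{n-1})$. On lasso $n$, use a shortest path from $g_nc_n(\theta_n)$ to $\Min(b_n)$, followed by a $b_n$-minimal path. Then $F_i(U^*)=F_i(U)$ for $i\le n+1$, and $F_{n+2}(U^*)<F_{n+2}(U)$ by \eqref{gain}.

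Apply Lemma \ref{lex} on $\U_R$ with $a_i=F_i(U^*)$. Give every new loop the weight $\lambda_1$, and stem $i$ the weight $\lambda_{2+i}\le\lambda_1$. These weights are admissible for lassos, and \eqref{esc} holds for all small $\varepsilon$.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{exist}, (a) implies both (b) and (c).

Suppose (a) fails. If $\pi_k(K)\ne0$ for some $2\le k<p$, apply Theorem \ref{bubble}. Otherwise $K$ is $p$-aspherical and $\pi_1(K)$ fails (MC), and we apply Theorem \ref{chain}. In both cases we obtain a Riemannian polyhedron $Y'$ homotopy equivalent to $K$, a compact doubling $p$-Poincar\'e space $X$, and a class $[v]\subset\Nem pX{Y'}$ without a minimizer. So (b) fails.

By (P4), some minimizing sequence $u_j\in[v]$ converges in $L^p$ to a Newtonian map $u\notin[v]$. Let $Y$ be any Riemannian polyhedron homotopy equivalent to $K$. Simplicial approximation gives a Lipschitz homotopy equivalence $\phi\colon Y'\to Y$. The maps $\phi\circ u_j\in[\phi\circ v]$ have bounded energy and converge to $\phi\circ u$. By Section 2.3, $\phi\circ u\notin[\phi\circ v]$. So (c) fails as well.
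\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.
\bibitem{BB2} A. Bj\"orn and J. Bj\"orn, Local and semilocal Poincar\'e inequalities on metric spaces, \emph{J. Math. Pures Appl.} 119 (2018).
\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{Bry} R. M. Bryant, Groups with the minimal condition on centralizers, \emph{J. Algebra} 60 (1979).
\bibitem{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.
\bibitem{ES} J. Eells and J. H. Sampson, Harmonic mappings of Riemannian manifolds, \emph{Amer. J. Math.} 86 (1964).
\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.
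\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam and J. T. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.
\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension theory}, Princeton University Press, 1941.
\bibitem{JJ} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, K. Rogovin, S. Rogovin and N. Shanmugalingam, Measurability of equivalence classes and $\mathrm{MEC}_p$-property in metric spaces, \emph{Rev. Mat. Iberoam.} 23 (2007).
\bibitem{Jost} J. Jost, Generalized harmonic maps between metric spaces, in \emph{Geometric analysis and the calculus of variations}, International Press, 1996.
\bibitem{Kei} S. Keith, Modulus and the Poincar\'e inequality on metric measure spaces, \emph{Math. Z.} 245 (2003).
\bibitem{KZ} S. Keith and X. Zhong, The Poincar\'e inequality is an open ended condition, \emph{Ann. of Math.} 167 (2008).
\bibitem{KS} N. Korevaar and R. Schoen, Sobolev spaces and harmonic maps for metric space targets, \emph{Comm. Anal. Geom.} 1 (1993).
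\bibitem{LM} I. J. Leary and A. Minasyan, Commensurating HNN extensions: nonpositive curvature and biautomaticity, \emph{Geom. Topol.} 25 (2021); arXiv:1907.03515.
\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.
\bibitem{Mic} E. Michael, Continuous selections. II, \emph{Ann. of Math.} 64 (1956), 562--580.
\bibitem{S1} E. Soultanis, Homotopy classes of Newtonian spaces, arXiv:1309.6472.
\bibitem{S2} E. Soultanis, Existence of $p$-energy minimizers in homotopy classes and lifts of Newtonian maps, arXiv:1506.07767.
\bibitem{S3} E. Soultanis, Path and quasihomotopy for Sobolev maps between manifolds, arXiv:1706.06043.
\bibitem{Whi} B. White, Homotopy classes in Sobolev spaces and the existence of energy minimizing maps, \emph{Acta Math.} 160 (1988).
\end{thebibliography}
\end{document}
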